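\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\overline{\mathcal P}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Global smooth solutions and uniqueness of weak solutions in a cross-diffusion system with size exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a cross-diffusion system for $n+1$ species with size exclusion and zero-flux boundary conditions. Berendsen, Burger, Ehrlacher and Pietschmann obtained unique strong solutions in dimension $d\le3$ when the ratio of the largest to the smallest coefficient is below $(2n+1)/(2n-1)$. We construct global smooth solutions in every dimension when this ratio is below $1+8/d$, whatever the number of species. No bound on the ratio is needed for three species, nor on an open set of coefficients containing all positive divided differences. For $H^1$ data the solutions are strong. They are then unique among all weak solutions if the data have vanishing mean oscillation, which is automatic for $d\le2$. Under a third condition, also implied by the earlier one, we prove $L^2$ stability and uniqueness of weak solutions for all data and in every dimension.
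\end{abstract}

\section{Introduction}

In a mixture of particles of finite size, the gradient of one species drives a flux of all the others. The resulting cross-diffusion systems are used to describe crowded transport \cite{BDPS} and the growth of thin films \cite{BE}. Let $n,d\ge1$ and let $\Omega\subset\R^d$ be a bounded domain with $C^\infty$ boundary. We consider the system
\begin{equation}\label{eq:sys}
\partial_tu_i=\nabla\cdot\Big[\sum_{j\ne i}K_{ij}(u_j\nabla u_i-u_i\nabla u_j)\Big]\quad\text{in }(0,T)\times\Omega,\qquad i=0,\dots,n,
\end{equation}
with no-flux boundary conditions and constants $K_{ij}=K_{ji}>0$. The unknowns are volume fractions, so that $u_i\ge0$ and $\sum_iu_i=1$. We write
\[
K^+=\max_{i\ne j}K_{ij},\qquad K^-=\min_{i\ne j}K_{ij},\qquad K=\frac{K^++K^-}2,\qquad \kappa=\frac{K^+-K^-}2 .
\]

Global weak solutions are provided by the entropy method \cite{J,BE}. Their regularity and uniqueness are less well understood. Berendsen, Burger, Ehrlacher and Pietschmann \cite{BBEP} assume $K>2n\kappa$ and $H^1$ data. They obtain a unique strong solution for $d\le3$, and uniqueness of weak solutions for $d=1$. Seis and Winkler \cite{SW} construct smooth solutions on the torus from bounded data when $n\kappa/K$ is sufficiently small, with uniqueness in a class of functions obeying a gradient bound. In both works the admissible ratio $K^+/K^-$ tends to $1$ as $n\to\infty$. For arbitrary coefficients, weak-strong uniqueness \cite{HB,GHJ} and partial regularity \cite{BRZ} are known, but these results do not produce a global strong solution.

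Large-data results without a closeness condition are due to Bothe, who treats several classes of Maxwell--Stefan systems \cite{B1,B2,B3}. The class in \cite{B3} contains \eqref{eq:sys} when $K_{ij}=k_i+k_j$ with distinct $k_i>0$, and it requires strictly positive, compatible data in a subspace of $C^1(\overline\Omega)$. For three species, this covers coefficients that are distinct and satisfy the strict triangle inequalities.

\medskip

This article improves the main theorem of \cite{BBEP} in three ways.
\begin{itemize}
\item We obtain global smooth solutions in every dimension when $K^+/K^-<1+8/d$. The bound does not involve $n$. It equals $9$, $5$ and $11/3$ for $d=1,2,3$, whereas the bound in \cite{BBEP} is at most $5/3$ once $n\ge2$.
\item We remove the closeness condition entirely for three species. For general $n$ we remove it on an open set of coefficients that contains all positive divided differences $K_{ij}=(b_i-b_j)/(a_i-a_j)$. The additive coefficients above are the case $a_i=k_i$, $b_i=k_i^2$.
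\item If $K\ge\min\{2n,3\sqrt{n+1}\}\kappa$, then in every dimension any two weak solutions satisfy an $L^2$ stability estimate, uniformly in time, and solutions with $H^1$ data are strong.
\end{itemize}
The case of arbitrary coefficients with four or more species is not settled here.

The first two results follow from Liouville theorems for ancient solutions. One rests on a monotonicity formula for the Fisher information with a Gaussian weight, in the spirit of Struwe's formula for harmonic maps \cite{St}. The other adapts Bothe's spectral roots and entropy-stabilized truncations \cite{B1}. Here we use only the smallest root and eliminate one species at a time, which allows densities to vanish. A shifted entropy and a reduction to ancient solutions also appear in \cite{B4}, and regularized entropies were used earlier in \cite{BRZ}. The third result uses a weighted distance modelled on that of J\"ager and Kaul \cite{JK}.

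Section~\ref{sec:main} contains the statements. Section~\ref{sec:proof} treats regularity, and Section~\ref{sec:stab} treats stability. Examples of admissible coefficients are collected in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Notation and preliminaries}

The following hypothesis is in force throughout.
\begin{assumption}\label{A1}
$K_{ij}=K_{ji}>0$ whenever $i\ne j$.
\end{assumption}

Let $\bP=\{u\in[0,1]^{n+1}:\sum_iu_i=1\}$ and $V=\{\xi\in\R^{n+1}:\sum_i\xi_i=0\}$. For $u,\xi\in\R^{n+1}$ set
\[
(A(u)\xi)_i=\sum_{j\ne i}K_{ij}(u_j\xi_i-u_i\xi_j).
\]
This expression is bilinear, takes values in $V$, and satisfies $A(\xi)\xi=0$. For $u\in\bP$, the restriction of $A(u)$ to $V$ has its spectrum in $[K^-,K^+]$, see Lemma~\ref{lem:alg}. For regular functions our problem therefore reads
\begin{equation}\label{eq:main}
\partial_tu=\nabla\cdot(A(u)\nabla u)=A(u)\Delta u\ \text{ in }\Omega,\qquad \nabla u\cdot\mathbf n=0\ \text{ on }\partial\Omega .
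\end{equation}

A \emph{weak solution} on $(0,T)$ is a $\bP$-valued function $u\in L^2(0,T;H^1)$ with $\partial_tu\in L^2(0,T;(H^1)')$ such that $\langle\partial_tu,\varphi\rangle=-\int_\Omega A(u)\nabla u:\nabla\varphi$ for all $\varphi\in H^1(\Omega)^{n+1}$ and almost all $t$. It is \emph{strong} if
\[
u\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]
For global solutions these properties are required for every $T$. Mollification in time shows that weak solutions obey the usual chain rule for $\frac d{dt}\int\Theta(u)$ when $\Theta$ is smooth on $\bP$. The same holds for smooth functions of two solutions.

A datum $u^0:\Omega\to\bP$ has \emph{vanishing mean oscillation} if
\begin{equation}\label{eq:vmo}
\lim_{r\to0}\ \sup_{x_0\in\overline\Omega}\ \min_{\bar u\in\bP}\ r^{-d}\int_{\Omega\cap B_r(x_0)}|u^0-\bar u|^2=0 .
\end{equation}
This holds for $u^0\in C(\overline\Omega)$. By Poincar\'e's inequality it also holds for $u^0\in W^{1,d}(\Omega)$, and hence for every $u^0\in H^1(\Omega)$ if $d\le2$.

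We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $e^{t\Delta}$ for the Neumann heat semigroup, and $s_\pm=\max(\pm s,0)$. The letters $c,C$ denote positive constants, and $f\simeq g$ means $cg\le f\le Cg$. We use two classical results on parabolic systems.

\medskip\noindent
\textbf{(A) Local existence} \cite{Am}. Let $a$ be a smooth matrix field on an open set $U\subset\R^n$, all of whose eigenvalues have positive real part. Let $p>\max(d,2)$ and let $u^0:\overline\Omega\to U$ be smooth. Then the no-flux problem for $\partial_tu=\nabla\cdot(a(u)\nabla u)$ has a maximal solution in $C([0,T^*);W^{1,p})\cap C^\infty((0,T^*)\times\overline\Omega)$. If this solution is bounded in $W^{1,p}$ and stays in a compact subset of $U$, then $T^*=\infty$.

\medskip\noindent
\textbf{(S) Local Schauder estimates} \cite{So}, \cite[Chapter VII]{LSU}. Let $\ell>0$ be non-integer. Let $a(t,x)$ be of class $C^{\ell/2,\ell}$, with values in a compact set of matrices whose eigenvalues are positive. Let $u$ be a classical solution of $\partial_tu=a\Delta u$ in a parabolic cylinder intersected with a smooth domain, with the Neumann condition on the boundary of that domain. Then on any smaller cylinder with the same top,
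\[
\|u\|_{C^{1+\ell/2,2+\ell}}\le C\sup|u|.
\]
The constant depends only on $\ell$, the compact set, the norm of $a$, the cylinders and bounds for the boundary charts. The complementing condition required in these references is checked by putting the frozen matrix in triangular form.

\subsection{Main results}

We consider three alternative conditions on the coefficients.

\begin{assumption}\label{A2}
$K>(1+d/4)\kappa$, that is, $K^+<(1+8/d)K^-$.
\end{assumption}

\begin{assumption}\label{A3}
For every $I\subset\{0,\dots,n\}$ with at least two elements, there are real numbers $(a_i)_{i\in I}$, not all equal, and $(b_i)_{i\in I}$ such that
\[
K_{ij}(a_i-a_j)=b_i-b_j\qquad\text{for all distinct }i,j\in I.
\]
\end{assumption}

\begin{assumption}\label{A4}
$K\ge\min\{2n,\,3\sqrt{n+1}\}\,\kappa$.
\end{assumption}

Assumption~\ref{A3} does not restrict $K^+/K^-$, and it always holds when $n=2$ (see the Appendix).

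\begin{theorem}[Existence, regularity and uniqueness of strong solutions]\label{thm:main}
Let $n,d\ge1$. There is an open set $\cG$ of positive symmetric coefficient families, containing every family that satisfies Assumption~\ref{A2} or Assumption~\ref{A3}, with the following property. For $(K_{ij})\in\cG$ and any measurable $u^0:\Omega\to\bP$, there is a global weak solution $u$ with datum $u^0$ such that:
\begin{itemize}
\item[(i)] $u\in C^\infty((0,\infty)\times\overline\Omega)$ and, with constants independent of $u^0$,
\begin{equation}\label{eq:smooth}
|\partial_t^j\nabla^lu(t,x)|\le C_{j,l}\min(t,1)^{-j-l/2}\qquad(j,l\ge0);
\end{equation}
\item[(ii)] if $u^0\in H^1(\Omega)^{n+1}$, then $u$ is a strong solution;
\item[(iii)] if $u^0\in H^1(\Omega)^{n+1}$ satisfies \eqref{eq:vmo}, then every weak solution with datum $u^0$ equals $u$.
\end{itemize}
\end{theorem}

Under Assumption~\ref{A4}, uniqueness requires no condition on the data.

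\begin{theorem}[Stability of weak solutions]\label{thm:stab}
Let $n,d\ge1$ and let Assumption~\ref{A4} hold. There is a constant $C$, depending only on the coefficients, such that any two weak solutions $u,v$ satisfy
\begin{equation}\label{eq:stab}
\|u(t)-v(t)\|^2+\int_0^t\|\nabla(u-v)\|^2\le C\|u(0)-v(0)\|^2\qquad(0\le t\le T).
\end{equation}
For every $u^0\in H^1(\Omega;\bP)$ there is a global strong solution, and it is the only weak solution with this datum.
\end{theorem}

Theorem~\ref{thm:stab} contains the existence, uniqueness and weak-strong uniqueness statements of \cite{BBEP}, without their restrictions on $d$. Since Assumption~\ref{A4} implies Assumption~\ref{A2} for $d\le11$, the two theorems have the following consequences.

\begin{corollary}
(a) Let $n=2$, with arbitrary positive coefficients, and let $u^0\in H^1(\Omega;\bP)$. If $d\le2$ or $u^0\in C(\overline\Omega)$, then there is exactly one weak solution. It is strong, and smooth for $t>0$.

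(b) If $d\le11$ and Assumption~\ref{A4} holds, then every weak solution is smooth for $t>0$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By an \emph{ancient solution} we mean a smooth map $u:(-\infty,0]\times\R^d\to\bP$, with bounded derivatives of every order, such that $\partial_tu=A(u)\Delta u$. We define $\cG$ as the set of coefficient families for which every ancient solution is constant. We first show that each of Assumptions~\ref{A2} and~\ref{A3} implies $(K_{ij})\in\cG$, and then derive the theorem from this property.

\subsection{Auxiliary lemmata}

For $v\in(0,\infty)^{n+1}$ let $(\xi,\eta)_v=\sum_i\xi_i\eta_i/v_i$, with norm $|\cdot|_v$. Let $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{lem:alg}
For $u\in\bP$, the spectrum of $A(u)|_V$ lies in $[K^-,K^+]$. For every $\kappa'>\kappa$ there is $\delta>0$ such that
\begin{equation}\label{eq:close}
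|A(u)\xi-K\xi|_v\le\kappa'|\xi|_v\qquad\text{for }u\in\bP,\ \xi\in V,\ v=u+\delta\mathbf 1 .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in(0,\infty)^{n+1}$ and $\xi,\eta\in V$,
\[
(\eta,A(v)\xi)_v=\sum_{i<j}K_{ij}v_iv_j\Big(\frac{\eta_i}{v_i}-\frac{\eta_j}{v_j}\Big)\Big(\frac{\xi_i}{v_i}-\frac{\xi_j}{v_j}\Big).
\]
If all $K_{ij}$ are replaced by $1$, then $A(v)\xi$ becomes $(\sum_jv_j)\xi$. Hence $A(v)|_V$ is self-adjoint for $(\cdot,\cdot)_v$, with spectrum in $(\sum_jv_j)[K^-,K^+]$. The first claim follows by continuity.

For $v=u+\delta\mathbf1$ with $\delta\le1$, we get $|A(v)\xi-K\xi|_v\le(\kappa+C\delta)|\xi|_v$. Moreover $A(u)=A(v)-\delta A(\mathbf1)$, and $|\delta A(\mathbf1)\xi|_v\le C\sqrt\delta\,|\xi|_v$ because $\delta\le v_i\le2$.
\end{proof}

We fix $\kappa'\in(\kappa,K)$ and a corresponding $\delta$. Under Assumption~\ref{A2} we also require $(1+d/4)\kappa'<K$. The shifted entropy
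\[
h(u)=\sum_i\big[(u_i+\delta)\log(u_i+\delta)-(u_i+\delta)+1\big]\ge0
\]
is smooth and uniformly convex on $\bP$. Put $H=D^2h$ and $h(u|v)=h(u)-h(v)-Dh(v)\cdot(u-v)$. Using \eqref{eq:close}, we have
\begin{equation}\label{eq:coer}
H(u)\xi\cdot A(u)\xi\ge c|\xi|^2,\qquad h(u|v)\simeq|u-v|^2\qquad(u,v\in\bP,\ \xi\in V).
\end{equation}
The next lemma contains relative entropy estimates of the kind used in \cite{HB,BRZ,GHJ}.

\begin{lemma}\label{lem:rel}
(a) Let $u$ be a weak or an ancient solution, let $\bar u\in\bP$, and let $\phi=e^{-|x-x_0|/r}$. If $0\le t_2-t_1\le r^2$, then
\[
\int|u(t_2)-\bar u|^2\phi+\int_{t_1}^{t_2}\!\!\int|\nabla u|^2\phi\le C\int|u(t_1)-\bar u|^2\phi .
\]
(b) Let $u$ be a weak solution and let $v$ be a smooth $\bP$-valued function with $\nabla v\cdot\mathbf n=0$. Set $w=u-v$ and $f=\partial_tv-A(v)\Delta v$. Then
\[
\frac d{dt}\int_\Omega h(u|v)+c\|\nabla w\|^2\le C\|\nabla v\|_{L^\infty}^2\|w\|^2+C\|f\|\,\|w\| .
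\]
\end{lemma}

\begin{proof}
(a) Test the equation with $\phi\,(Dh(u)-Dh(\bar u))$. Since $|\nabla\phi|\le\phi/r$, \eqref{eq:coer} and Young's inequality give
\[
\frac d{dt}\int h(u|\bar u)\phi+c\int|\nabla u|^2\phi\le\frac C{r^2}\int h(u|\bar u)\phi .
\]
Now apply Gronwall's lemma.

(b) With $R=Dh(u)-Dh(v)-H(v)w$, the chain rule gives
\begin{align*}
\frac d{dt}\int h(u|v)={}&-\int\big(H(u)\nabla u-H(v)\nabla v\big):\big(A(u)\nabla u-A(v)\nabla v\big)\\
&-\int\nabla R:A(v)\nabla v-\int H(v)w\cdot f .
\end{align*}
The two factors in the first integral equal $H(u)\nabla w$ and $A(u)\nabla w$ up to errors bounded by $C|w||\nabla v|$. By Taylor's formula, $|\nabla R|\le C|w||\nabla w|+C|w|^2|\nabla v|$. We conclude with \eqref{eq:coer} and Young's inequality.
\end{proof}

\begin{lemma}\label{lem:schauder}
Let $D=\R^d$, or $D=r^{-1}(\Omega-x_0)$ with $0<r\le1$. Let $u$ be a smooth $\bP$-valued solution of \eqref{eq:main} on $[-1,0]\times\overline D$ with $|\nabla u|\le M$. Then each derivative of $u$ is bounded on $[-\frac12,0]\times\overline D$. The bound is independent of $u$, $r$ and $x_0$, and is locally uniform in the coefficients.
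\end{lemma}

\begin{proof}
The domains $D$ are uniformly smooth. Test the divergence form of the equation with a bump function of unit mass, supported in a ball of radius $c\varrho$ inside $D\cap B_\varrho(x)$. This gives $|u(t,x)-u(t',x)|\le CM(\varrho+|t-t'|/\varrho)$ for $\varrho\le1$. Taking $\varrho=|t-t'|^{1/2}$, we obtain a H\"older bound for $a=A(u)$. Repeated application of (S) proves the claim.
\end{proof}

The last lemma is a variant of De Giorgi's argument \cite[Chapter II]{LSU}. We give the proof because only levels near the infimum will be available.

\begin{lemma}\label{lem:DG}
Let $Y$ be bounded and Lipschitz on $(-\infty,0]\times\R^d$, and let $m=\inf Y<m_1$. Suppose there is a constant $C$ such that, for all $k\in[m,m_1]$, both functions $W=(Y-k)_\pm$ satisfy
\begin{equation}\label{eq:DG}
\int W^2\zeta^2\Big|_{t_2}+\int_{t_1}^{t_2}\!\!\int|\nabla W|^2\zeta^2\le C\int W^2\zeta^2\Big|_{t_1}+C\int_{t_1}^{t_2}\!\!\int W^2\big(|\nabla\zeta|^2+|\zeta\partial_t\zeta|\big)
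\end{equation}
for all $t_1<t_2\le0$ and all Lipschitz $\zeta$ with compact support. Then $Y\equiv m$.
\end{lemma}

\begin{proof}
We may assume $m=0$. Let $Q_R=(-R^2,0]\times B_R$.

\emph{Step 1 (Local bound).} There is $\nu>0$ such that, if $\ell>0$ and $k,\,k\pm\ell\in[0,m_1]$, then
\begin{equation}\label{eq:DG1}
\int_{Q_{2R}}(Y-k)_\pm^2\le\nu\ell^2R^{d+2}\quad\Longrightarrow\quad(Y-k)_\pm\le\ell\ \text{ in }Q_R ,
\end{equation}
with the same sign throughout. To see this, scale to $R=1$ and set
\[
E_j=\ell^{-2}\int_{Q_{1+2^{-j}}}\big(Y-k\mp\ell(1-2^{-j})\big)_\pm^2 .
\]
Combine \eqref{eq:DG} with the embedding $L^\infty L^2\cap L^2H^1\subset L^{2(d+2)/d}$ and the inequalities of H\"older and Chebyshev. The result is $E_{j+1}\le C16^jE_j^{1+2/(d+2)}$, so $E_j\to0$ if $E_0$ is small.

\emph{Step 2 (Weighted inequalities).} Let $\mu$ be the probability measure with density $(2R)^{-d}\exp(-\sum_l|x_l|/R)$. By approximation we may take $\zeta^2$ equal to this density in \eqref{eq:DG}. Gronwall's lemma gives, for $-5R^2\le t_1\le t_2\le0$,
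\begin{equation}\label{eq:DG2}
\int W(t_2)^2\,d\mu+\int_{t_1}^{t_2}\!\!\int|\nabla W|^2\,d\mu\le C\int W(t_1)^2\,d\mu .
\end{equation}
Bounded Lipschitz functions also satisfy
\begin{equation}\label{eq:poinc}
\iint|f(x)-f(x')|\,d\mu\,d\mu\le CR\int|\nabla f|\,d\mu .
\end{equation}
For $d=1$ this holds because $\mu((-\infty,s))\,\mu((s,\infty))\le\frac12e^{-|s|/R}$. The general case follows by changing one coordinate at a time.

\emph{Step 3 (Conclusion).} Fix $\eps\in(0,m_1/2]$ and an integer $N$, and put $k_j=2^{-j}\eps$. For all large $R$, the cylinder $Q_R$ contains a point where $Y<k_N/2$. For each $j\le N$, \eqref{eq:DG1} with $\ell=k_j/2$ then yields a time $t_2\in(-4R^2,0]$ with $\int(Y(t_2)-k_j)_-^2\,d\mu\ge ck_j^2$. By \eqref{eq:DG2},
\[
\mu\{Y(t)<k_j\}\ge c\qquad\text{for all }t\in I=[-5R^2,-4R^2],
\]
where $c$ does not depend on $j$, $N$ or $R$.

Let $\sigma=\inf_{t\in I}\mu\{Y(t)\ge\eps\}$ and $D_j(t)=\{k_{j+1}<Y(t)<k_j\}$. For $j<N$, apply \eqref{eq:poinc} to the truncation of $Y(t)$ to $[k_{j+1},k_j]$ and average over $I$. With the Cauchy--Schwarz inequality and \eqref{eq:DG2} for $(Y-k_j)_-$, we get
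\[
\sigma k_j\le\frac CR\int_I\int_{D_j(t)}|\nabla Y|\,d\mu\,dt\le Ck_j\Big(R^{-2}\int_I\mu(D_j(t))\,dt\Big)^{1/2}.
\]
The sets $D_j(t)$ are disjoint, so $N\sigma^2\le C$. Now \eqref{eq:DG2} for $(Y-\eps)_+$ gives
\[
\int_{Q_{2R}}(Y-\eps)_+^2\le C(\sup Y)^2N^{-1/2}R^{d+2}.
\]
If $N$ is large, \eqref{eq:DG1} shows that $Y\le2\eps$ in $Q_R$. Let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Ancient solutions under Assumption~\ref{A2}}

\begin{proposition}\label{prop:fisher}
Under Assumption~\ref{A2}, every ancient solution is constant.
\end{proposition}

\begin{proof}
After rescaling time we may assume $K-\kappa'=1$, so that $\kappa'<4/d$. Let $v=u+\delta\mathbf1$. For $\xi\in V$ and $\eta\in\R^{n+1}$, \eqref{eq:close} gives
\begin{equation}\label{eq:polar}
(\eta,A(u)\xi)_v\ge K(\eta,\xi)_v-\frac{\kappa'}2\big(|\eta|_v^2+|\xi|_v^2\big)=(\eta,\xi)_v-\frac{\kappa'}2|\eta-\xi|_v^2 .
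\end{equation}

\emph{Step 1 (Weighted Fisher information).} Let $\lambda\ge1$ and $\beta\ge0$ be constants to be chosen, and put $s=1-t$. Define
\[
G=s^{-\beta}e^{-|x|^2/(4\lambda s)},\qquad\gamma=\frac1{2\lambda s},\qquad g=\nabla\log G=-\gamma x .
\]
Then
\begin{equation}\label{eq:G}
(\partial_tG+\Delta G)/G=(2\lambda\beta-d)\gamma-(\lambda-1)|g|^2 .
\end{equation}
For each species let
\[
p_i=\nabla\log v_i,\qquad Q_i=\nabla^2\log v_i,\qquad q_i=\operatorname{tr}Q_i,\qquad y_i=g\cdot p_i .
\]
We write $\langle F\rangle=\sum_i\int_{\R^d}Gv_iF_i\,dx$ and omit the index inside the brackets. Since $v_i\ge\delta$ and $u$ has bounded derivatives, all the integrations by parts below are justified.

Let $\Phi(t)=\langle|p|^2\rangle$. Differentiation gives
\[
\Phi'=\langle|p|^2\,\partial_tG/G\rangle-\int G\,(\eta,A(u)\xi)_v ,
\]
where $\xi_i=\Delta v_i=v_i(q_i+|p_i|^2)$ and $\eta_i=v_i(2q_i+|p_i|^2+2y_i)$. The terms $|p_i|^2$ cancel in the difference $\eta_i-\xi_i=v_i(q_i+2y_i)$. Integrating the identity
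\[
2p_i\cdot\nabla\Delta v_i-|p_i|^2\Delta v_i=\Delta(v_i|p_i|^2)-2v_i|Q_i|^2
\]
against $G$, we find $-\int G(\eta,\xi)_v=\langle|p|^2\Delta G/G-2|Q|^2\rangle$. By \eqref{eq:polar} and \eqref{eq:G},
\begin{equation}\label{eq:Phi}
\Phi'\le\Big\langle\big[(2\lambda\beta-d)\gamma-(\lambda-1)|g|^2\big]|p|^2-2|Q|^2+\frac{\kappa'}2(q+2y)^2\Big\rangle .
\end{equation}

\emph{Step 2 (Monotonicity).} We show that $\Phi'\le0$ for some $\lambda$ and some $\beta>d/2-1$.

If $d=1$, then $\kappa'/2<2$, so $\frac{\kappa'}2(q+2y)^2\le2q^2+(\lambda-1)y^2$ for large $\lambda$. We take $\beta=0$.

Let $d\ge2$, and consider the vector fields $X=yp-|p|^2g$. They satisfy
\[
\nabla\cdot X=(d-1)\gamma|p|^2+qy-g\cdot Qp,\qquad(p+g)\cdot X=-N,
\]
where $N=|g|^2|p|^2-y^2\ge0$. From $\int\nabla\cdot(Gv_iX_i)=0$ we obtain
\begin{equation}\label{eq:ibp}
\langle qy-g\cdot Qp\rangle=\langle N-(d-1)\gamma|p|^2\rangle .
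\end{equation}
The symmetric matrix $S=\frac2{d-1}\big(yI-\frac12(g\otimes p+p\otimes g)\big)$ satisfies
\[
\operatorname{tr}S=2y,\qquad Q:S=\frac{2(qy-g\cdot Qp)}{d-1},\qquad|S|^2=\frac{4y^2}{d-1}+\frac{2N}{(d-1)^2}.
\]
Thus $(q+2y)^2\le d\,|Q+S|^2$. Using $\kappa'<4/d$ and \eqref{eq:ibp}, we get
\[
\frac{\kappa'}2\big\langle(q+2y)^2\big\rangle\le2\big\langle|Q+S|^2\big\rangle\le\Big\langle2|Q|^2+\frac{8d-4}{(d-1)^2}|g|^2|p|^2-8\gamma|p|^2\Big\rangle .
\]
The right-hand side of \eqref{eq:Phi} is therefore nonpositive for
\[
\lambda=1+\frac{8d-4}{(d-1)^2},\qquad\beta=\frac{d+8}{2\lambda}.
\]
The inequality $\beta>d/2-1$ is equivalent to $(8d-4)(d-2)<10(d-1)^2$, that is, to $2d^2+2>0$.

\emph{Step 3 (Conclusion).} Let $r\ge1$. For $r^2\le s\le2r^2$ we have $G\le Cr^{-2\beta}e^{-|x|/r}$. Average the inequality $\Phi(0)\le\Phi(t)$ over these times and apply Lemma~\ref{lem:rel}(a). This gives $\Phi(0)\le Cr^{d-2-2\beta}$, which tends to $0$ as $r\to\infty$. Hence $\nabla u(0,\cdot)=0$. By translation in time $\nabla u\equiv0$, and then $\partial_tu\equiv0$.
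\end{proof}

\subsection{Ancient solutions under Assumption~\ref{A3}}

\begin{lemma}\label{lem:dd}
If $K_{ij}=(b_i-b_j)/(a_i-a_j)$ with pairwise distinct $a_i$, then every ancient solution is constant.
\end{lemma}

\begin{proof}
We use induction on the number of species, the case of one species being trivial. After relabelling and subtracting constants, $0=a_0<a_1<\dots<a_n$ and $b_0=0$. Then $b_i=K_{0i}a_i>0$ for $i\ge1$.

\emph{Step 1 (The smallest root).} For $\lambda<a_1$ define the linear forms
\[
L_\lambda\xi=\xi_0-\sum_{i\ge1}\frac{\lambda\xi_i}{a_i-\lambda},\qquad
M_\lambda\xi=\sum_{i\ge1}\frac{a_i\xi_i}{(a_i-\lambda)^2},\qquad
S_\lambda\xi=\sum_{i\ge1}\frac{b_i\xi_i}{a_i-\lambda}.
\]
Note that $\partial_\lambda L_\lambda=-M_\lambda$. For $\lambda\ne0$, the coefficients of $L_\lambda$ and $S_\lambda$ are $l_i=\lambda/(\lambda-a_i)$ and $s_i=b_i/(a_i-\lambda)$, $0\le i\le n$. They satisfy $K_{ij}(l_i-l_j)=l_is_j-l_js_i$. Multiplying by $u_j\xi_i-u_i\xi_j$ and summing over $i<j$ gives
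\begin{equation}\label{eq:LA}
L_\lambda(A(u)\xi)=(S_\lambda u)(L_\lambda\xi)-(L_\lambda u)(S_\lambda\xi).
\end{equation}
By continuity this also holds for $\lambda=0$.

Let $u\in\bP$. On $[0,a_1)$ the function $\lambda\mapsto L_\lambda u$ starts at $u_0\ge0$, and it is strictly decreasing unless $u_0=1$. Let $z(u)$ be its zero. If there is none, then $u_1=0$, and we set $z(u)=a_1$.

Now let $u$ be an ancient solution and let $m=\inf z(u(t,x))$. If $m=a_1$, then $u_1\equiv0$ and the induction hypothesis applies. Otherwise fix $m<m_1<m_2<a_1$. The set
\[
Z=\{u\in\bP:z(u)\le m_2\}=\{u\in\bP:L_{m_2}u\le0\}
\]
is compact and does not contain the vertex $u_0=1$. Hence
\begin{equation}\label{eq:SM}
S_\lambda u\simeq1,\qquad M_\lambda u\simeq1\qquad(u\in Z,\ 0\le\lambda\le m_2).
\end{equation}
By the implicit function theorem, $z$ is smooth near $Z$, with $Dz=L_z/(M_zu)$. Write $J=A(u)\nabla u$. Then \eqref{eq:LA} gives
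\begin{equation}\label{eq:LJ}
L_zJ=(S_zu)(M_zu)\nabla z\qquad\text{wherever }u\in Z .
\end{equation}

\emph{Step 2 (Truncated entropies).} Choose a smooth, concave, nondecreasing function $\Gamma$ with $\Gamma(s)=s$ for $s\le m_1$ and $\Gamma$ constant on $[m_2,\infty)$. Then $Y=\Gamma(z(u))$ is a smooth function of $u\in\bP$, and its infimum along the solution is $m$. We claim that $Y$ satisfies \eqref{eq:DG}. All constants below are independent of $k\in[m,m_1]$.

Let $W=(Y-k)_\pm$. Put $\hat z=\min(\max(z,k),m_2)$ for the upper sign and $\hat z=\min(z,k)$ for the lower sign. Then
\[
W=|\Gamma(\hat z)-k|\simeq|\hat z-k|,\qquad|\nabla W|\le|\nabla\hat z| .
\]
On the open set $O=\{\hat z\ne k,\ \hat z\ne m_2\}$ we have $\hat z=z$. Outside $O$, the derivatives of $\hat z$ vanish almost everywhere. For a small $\eps\in(0,1)$ define
\[
\Theta=\int_k^{\hat z}L_\lambda u\,d\lambda+\eps W^2h(u).
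\]
The second term is the stabilization introduced in \cite{B1}.

We have $\Theta\simeq W^2$. For $u\in Z$ this follows from $L_\lambda u=\int_\lambda^zM_\sigma u\,d\sigma$ and \eqref{eq:SM}. For $u\notin Z$ and the lower sign, both sides vanish. For $u\notin Z$ and the upper sign, both sides are comparable to $1$, because $\int_{m_1}^{m_2}L_\lambda u\,d\lambda$ is positive on the compact set $\{u\in\bP:L_{m_2}u\ge0\}$.

Since $(L_{\hat z}u)\,\partial_t\hat z=0$ almost everywhere, we have $\partial_t\Theta=\Lambda\,\partial_tu$ with the linear form
\[
\Lambda=\int_k^{\hat z}L_\lambda\,d\lambda+\eps W^2Dh(u)+\eps\psi L_{\hat z},\qquad\psi=\pm\frac{2Wh(u)\Gamma'(z)}{M_zu}.
\]
Here $\psi$ is taken to be $0$ where $z\ge m_2$. It is the product of $W$ and a smooth function of $u$, and it vanishes outside $O$. Thus $\Lambda$ is Lipschitz, and
\[
\partial_t\Theta=\nabla\cdot(\Lambda J)-\nabla\Lambda:J,
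\]
where
\begin{align*}
\nabla\Lambda:J={}&\nabla\hat z\cdot L_{\hat z}J+\eps W^2H(u)\nabla u:J\\
&+\eps\big[2W\nabla W\cdot Dh(u)J+\nabla\psi\cdot L_{\hat z}J-\psi\nabla\hat z\cdot M_{\hat z}J\big].
\end{align*}
By \eqref{eq:SM}, \eqref{eq:LJ} and \eqref{eq:coer}, the first line is at least $c|\nabla\hat z|^2+c\eps W^2|\nabla u|^2$. The bracket vanishes almost everywhere outside $O$. On $O$ it is bounded in absolute value by $C|\nabla\hat z|^2+CW|\nabla u||\nabla\hat z|$, again by \eqref{eq:LJ}. Fixing $\eps$ small, we obtain
\[
\nabla\Lambda:J\ge cF^2,\qquad F=|\nabla\hat z|+W|\nabla u| .
\]

We also have $|\Lambda J|\le CWF$. On $O$ this follows from
\[
|L_\lambda J|\le|L_zJ|+C|\lambda-z||\nabla u|\le CF\qquad\text{for $\lambda$ between $k$ and $z$}.
\]
Outside $O$, either $\Lambda=0$ or $W\ge c$. Multiplying the equation for $\Theta$ by $\zeta^2$, integrating and using Young's inequality, we arrive at \eqref{eq:DG}.

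\emph{Step 3 (Elimination of one species).} Lemma~\ref{lem:DG} gives $z(u)\equiv m$, that is,
\[
u_0=\sum_{j\ge1}\frac{m\,u_j}{a_j-m}.
\]
The functions $\tilde u_i=a_iu_i/(a_i-m)$, $1\le i\le n$, are therefore nonnegative with sum $1$. Inserting the formula for $u_0$ into \eqref{eq:main} shows that they form an ancient solution with coefficients
\[
\tilde K_{ij}=\Big(1-\frac m{a_j}\Big)K_{ij}+\frac{mb_i}{a_ia_j}=\frac{\tilde b_i-\tilde b_j}{a_i-a_j},\qquad\tilde b_i=\Big(1-\frac m{a_i}\Big)b_i .
\]
The first expression is positive and the second is a divided difference. By induction $\tilde u$ is constant, and so is $u$.
\end{proof}

\begin{proposition}\label{prop:dd}
Under Assumption~\ref{A3}, every ancient solution is constant.
\end{proposition}

\begin{proof}
We again use induction on the number of species. Take $a,b$ from Assumption~\ref{A3} for the full index set, and group the species according to the value of $a_i$. There are at least two groups $I_\alpha$, and $b$ is constant on each of them. For $i\in I_\alpha$ and $j\in I_\beta$ with $\alpha\ne\beta$, the coefficient $K_{ij}$ is thus a divided difference $\hat K_{\alpha\beta}$ that depends only on the groups. The sums $\rho_\alpha=\sum_{i\in I_\alpha}u_i$ form an ancient solution for $\hat K$, so they are constant by Lemma~\ref{lem:dd}.

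If $\rho_\alpha>0$, it follows that $(u_i/\rho_\alpha)_{i\in I_\alpha}$ is an ancient solution with coefficients $\rho_\alpha K_{ij}+\theta$, where $\theta=\sum_{\beta\ne\alpha}\hat K_{\alpha\beta}\rho_\beta\ge0$. These coefficients satisfy Assumption~\ref{A3}: for each subset, replace its pair $(a,b)$ by $(a,\rho_\alpha b+\theta a)$. The induction hypothesis completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:fisher} and~\ref{prop:dd}, the set $\cG$ contains the stated families.

\medskip
\emph{Step 1 ($\cG$ is open).} Consider a sequence of families outside $\cG$ that converges to a family satisfying Assumption~\ref{A1}. Each member has a nonconstant ancient solution. By parabolic scaling and translation we arrange that $|\nabla u|\le1$ and $|\nabla u(0,0)|\ge\frac12$. By Lemma~\ref{lem:schauder}, a subsequence converges to a nonconstant ancient solution for the limiting family. That family is therefore not in $\cG$.

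From now on we fix $(K_{ij})\in\cG$.

\medskip
\emph{Step 2 (A priori estimate).} We claim that there is a constant $C$ such that $\sqrt t\,|\nabla u|\le C$ for all smooth $\bP$-valued solutions on $[0,T]\times\overline\Omega$ with $T\le1$.

Otherwise there are solutions $u^k$ with $M_k=\max\sqrt t\,|\nabla u^k|\to\infty$. Let the maximum be attained at $(t_k,x_k)$, and set
\[
r_k=\sqrt{t_k}/M_k,\qquad v^k(s,y)=u^k(t_k+r_k^2s,\,x_k+r_ky).
\]
Then $|\nabla v^k(0,0)|=1$, and $|\nabla v^k|\le\sqrt2$ for $-M_k^2/2\le s\le0$. Along a subsequence, the rescaled domains converge smoothly to $\R^d$ or to a half-space. By Lemma~\ref{lem:schauder}, we may assume that $v^k$ converges locally with all derivatives, up to the boundary. The limit $v$ solves \eqref{eq:main} for $s\le0$ and satisfies $|\nabla v(0,0)|=1$.

In the half-space case we extend $v$ by even reflection. Because of the Neumann condition the extension is a classical solution, and by (S) it is smooth with bounded derivatives. In both cases we have found a nonconstant ancient solution, a contradiction.

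By translation in time, any smooth $\bP$-valued solution on $(0,T^*)\times\overline\Omega$ satisfies $|\nabla u|\le C\min(t,1)^{-1/2}$. Lemma~\ref{lem:schauder} with $r^2=\min(t,1)/2$ then gives \eqref{eq:smooth}.

\medskip
\emph{Step 3 (Proof of (i)).} First let $u^0$ be smooth, and put $D_i(u)=Ku_i+\sum_{j\ne i}K_{ij}u_j$. Choose a neighbourhood $U$ of $\bP$ in the hyperplane $\{\sum_iu_i=1\}$ on which $D_i\ge K^-/2$ and the eigenvalues of $A(u)|_V$ have positive real part. Let $u$ be the solution given by (A). Each component solves
\[
\partial_tu_i=\nabla\cdot(D_i\nabla u_i-u_i\nabla D_i).
\]
Hence $f=(u_i)_-$ satisfies
\[
\frac d{dt}\|f\|^2+K^-\|\nabla f\|^2\le2\|\nabla D_i\|_{L^p}\|f\|_{L^{2p/(p-2)}}\|\nabla f\| .
\]
Since $p>d$, interpolation and Gronwall's lemma give $f=0$. Thus $u$ takes values in $\bP$, and it is global by Step~2 and (A).

For measurable $u^0$, apply this to the data $e^{\eps\Delta}u^0$. The solutions satisfy \eqref{eq:smooth} uniformly in $\eps$. By Lemma~\ref{lem:rel}(a) they are bounded in $L^2(0,T;H^1)$, and their time derivatives are bounded in $L^2(0,T;(H^1)')$. A subsequence converges to a weak solution $u$ with datum $u^0$ that satisfies (i).

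\medskip
\emph{Step 4 (Proof of (ii)).} Let $u^0\in H^1$. For $0<s\le1$ set
\[
v^s=e^{s\Delta}u^0,\qquad\omega(s)=\|u^0-v^s\|^2+s^2\|\Delta v^s\|^2 .
\]
The spectral theorem and the bound $(1-e^{-\sigma})^2+\sigma^2e^{-2\sigma}\le2\min(1,\sigma^2)$ for $\sigma\ge0$ give
\begin{equation}\label{eq:omega}
\omega(s)\le2s\|\nabla u^0\|^2,\qquad\int_0^1\frac{\omega(s)}{s^2}\,ds\le4\|\nabla u^0\|^2 .
\end{equation}
Since $u^0$ is bounded, $\|\nabla v^s\|_{L^\infty}^2\le C/s$. We apply Lemma~\ref{lem:rel}(b) on $[0,s]$ with the time-independent function $v^s$. By Gronwall's lemma, \emph{every} weak solution $\tilde u$ with datum $u^0$ satisfies
\begin{equation}\label{eq:initial}
\|\tilde u(s)-v^s\|^2+\int_0^s\|\nabla(\tilde u-v^s)\|^2\,dt\le C\omega(s).
\end{equation}

Let $w=u-v^s$, so that $\partial_tw=A(u)(\Delta w+\Delta v^s)$. On $[s/4,s]$ we have $|\partial_tu|+|\nabla u|^2\le C/s$. Integration by parts and \eqref{eq:coer} then give
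\[
\frac d{dt}\int_\Omega H(u)\nabla w:\nabla w+c\|\Delta w\|^2\le\frac Cs\|\nabla w\|^2+C\|\Delta v^s\|^2 .
\]
Multiply by $t-s/4$, integrate over $[s/4,s]$ and use \eqref{eq:initial}. This yields
\[
\int_{s/2}^s\|\Delta u\|^2\,dt\le C\,\frac{\omega(s)}s .
\]
Integrating against $ds/s$ and using \eqref{eq:omega}, we find $\int_0^{1/2}\|\Delta u\|^2\,dt\le C\|\nabla u^0\|^2$. Elliptic regularity, the equation and \eqref{eq:smooth} now show that $u$ is strong.

\medskip
\emph{Step 5 (Proof of (iii)).} For $L\ge1$ and $\bar u\in\bP$, Lemma~\ref{lem:rel}(a) gives
\[
r^{-d}\int_{\Omega\cap B_r(x_0)}|u(r^2)-\bar u|^2\le Cr^{-d}\int_{\Omega\cap B_{Lr}(x_0)}|u^0-\bar u|^2+Ce^{-L/2}.
\]
By \eqref{eq:vmo}, the minimum of the left-hand side over $\bar u$ tends to $0$ as $r\to0$, uniformly in $x_0$. Interpolating with the bound $|\nabla^2u(r^2)|\le Cr^{-2}$, we obtain
\begin{equation}\label{eq:small}
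t\,\|\nabla u(t)\|_{L^\infty}^2\to0\qquad\text{as }t\to0 .
\end{equation}

Let $\tilde u$ be any weak solution with datum $u^0$, and let $\cH(t)=\int_\Omega h(\tilde u|u)$. Applying \eqref{eq:initial} to both solutions and using \eqref{eq:omega}, we get $\cH(t)\le Ct$ for small $t$. For $t>0$, Lemma~\ref{lem:rel}(b) gives $\cH'\le C\|\nabla u\|_{L^\infty}^2\cH$. By \eqref{eq:small}, $\cH'\le\cH/(2t)$ on some interval $(0,t_0]$. There $\cH(t)/\sqrt t$ is nonincreasing and tends to $0$ as $t\to0$, so it vanishes. Gronwall's lemma gives $\cH=0$ for $t\ge t_0$ as well. \qed

\section{Stability of weak solutions}\label{sec:stab}

We now prove Theorem~\ref{thm:stab}. Rescale time so that $K=1$. Define $E(u)\xi$ in the same way as $A(u)\xi$, with $K_{ij}-1$ in place of $K_{ij}$. Then $A(u)\xi=\xi+E(u)\xi$ for $u\in\bP$ and $\xi\in V$.

\begin{lemma}\label{lem:norm}
Under Assumption~\ref{A4}, there are a Euclidean norm $|\cdot|$ on $V$, a point $o\in\bP$, and numbers $r\in(0,1)$ and $\alpha\ge0$ with $\alpha(1+2\sqrt r)<1$, such that
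\[
|u-o|\le r,\qquad|E(u)\xi|\le\alpha|\xi|,\qquad|E(w)\xi|\le\alpha|w||\xi|\qquad(u\in\bP,\ w,\xi\in V).
\]
\end{lemma}

\begin{proof}
If $n\ne2$, then $\alpha=\kappa\sqrt{n+1}\le1/3$; for $n=1$ this holds because $\kappa=0$. Take the standard norm, the barycentre $o$, and $r=\sqrt{n/(n+1)}$. For $\eta\in V$ and $u\in\R^{n+1}$, the Cauchy--Schwarz inequality and Lagrange's identity give
\[
\eta\cdot E(u)\xi=\sum_{i<j}(K_{ij}-1)(\eta_i-\eta_j)(u_j\xi_i-u_i\xi_j)\le\kappa\sqrt{n+1}\,|\eta||u||\xi| .
\]
Since $|u|\le1$ on $\bP$, the claim follows.

If $n=2$, then $\kappa\le1/4$. Label the species so that $K_{01}=1+\kappa$, $K_{02}=1-\kappa$ and $K_{12}=1+\tau\kappa$ with $|\tau|\le1$. In the coordinates $(\xi_1,\xi_2)$,
\begin{align*}
E(u)\xi&=\kappa\,(\xi_1,-\xi_2)-\kappa\,(u_2\xi_1-u_1\xi_2)\,(1-\tau,\,1+\tau),\\
E(w)\xi&=-\kappa\,(w_2\xi_1-w_1\xi_2)\,(1-\tau,\,1+\tau).
\end{align*}
Suppose $|\tau|<1$. Set $|\xi|^2=(1+\tau)\xi_1^2+(1-\tau)\xi_2^2$ and $\sigma=\sqrt{1-\tau^2}$. In the corresponding orthonormal coordinates, the matrices of $E(u)$ at the three vertices of $\bP$ are $\kappa$ times
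\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}1&\sigma\\0&\tau\end{pmatrix},\qquad\begin{pmatrix}\tau&0\\-\sigma&-1\end{pmatrix}.
\]
Each has Frobenius norm $\sqrt2$, and $E(u)$ is affine in $u$. Moreover $|(1-\tau,1+\tau)|=\sqrt2\,\sigma$ and $|w_2\xi_1-w_1\xi_2|\le|w||\xi|/\sigma$. We can therefore take $\alpha=\sqrt2\,\kappa$. In this norm $\bP$ is a right triangle with hypotenuse of length $\sqrt2$. Taking for $o$ the midpoint of the hypotenuse gives $r=1/\sqrt2$, and
\[
\alpha(1+2\sqrt r)\le\frac{\sqrt2}4\big(1+2^{3/4}\big)<0.95 .
\]
If $\tau=\pm1$, define the norm with some $\tau'\in(-1,1)$ in place of $\tau$. Then $r$ is unchanged, and the same computation gives a constant $\alpha$ that tends to $\sqrt2\,\kappa$ as $\tau'\to\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We use the norm of Lemma~\ref{lem:norm} and its scalar product.

\emph{Step 1 (Stability).} Let $u,v$ be weak solutions, and set
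\[
w=u-v,\qquad\varrho=|v-o|,\qquad\chi=4r+r^2-\varrho^2\in[4r,4r+r^2],\qquad\ell=2(v-o)/\chi .
\]
We show that the integral of $\Theta=|w|^2/\chi$ is nonincreasing. Let a prime denote the derivative in one coordinate direction. The fluxes of $v$ and $w$ in that direction are
\[
J_v=v'+E(v)v',\qquad J_w=w'+E(u)w'+E(w)v' .
\]
Regard $\Theta$ as a function of $(w,v)$, and put $\omega=w'+(\ell\cdot v')w$. Then
\[
(D_w\Theta)'=\frac2\chi\,\omega,\qquad(D_v\Theta)'=\frac2\chi\Big[(\omega\cdot w)\ell+\frac{|w|^2}\chi v'\Big].
\]
By the chain rule, $\frac d{dt}\int\Theta=-\sum\int2\mathcal D/\chi$, where the sum runs over the $d$ directions and
\[
\mathcal D=\omega\cdot\big(J_w+(\ell\cdot J_v)w\big)+\frac{|w|^2}\chi\,v'\cdot J_v .
\]
We have
\[
J_w+(\ell\cdot J_v)w=\omega+E(u)\omega-(\ell\cdot v')E(u)w+(\ell\cdot E(v)v')w+E(w)v' .
\]
With $X=|\omega|$ and $Y=|w||v'|/\sqrt\chi$, Lemma~\ref{lem:norm} gives
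\[
\mathcal D\ge(1-\alpha)(X^2+Y^2)-\alpha\Big(\frac{4\varrho}{\sqrt\chi}+\sqrt\chi\Big)XY .
\]
As a function of $\varrho\in[0,r]$, the expression in large parentheses has derivative $(4-\varrho)\chi^{-1/2}+4\varrho^2\chi^{-3/2}>0$. It equals $4\sqrt r$ at $\varrho=r$. Hence
\[
\mathcal D\ge\big(1-\alpha(1+2\sqrt r)\big)(X^2+Y^2)\ge c|w'|^2 .
\]
Since $\Theta\simeq|w|^2$, integration in time proves \eqref{eq:stab}.

\emph{Step 2 (Strong solutions).} Let $u^0\in H^1(\Omega;\bP)$. The Neumann resolvent $(I-\eps\Delta)^{-1}$ maps $L^\infty(\Omega;\bP)$ into itself. Consider the ordinary differential equation in $L^\infty(\Omega)^{n+1}$
\[
\partial_tu^\eps=A(u^\eps)\Delta v^\eps,\qquad v^\eps=(I-\eps\Delta)^{-1}u^\eps,\qquad u^\eps(0)=u^0 .
\]
Since $\eps\Delta v^\eps=v^\eps-u^\eps$ and $A(u^\eps)u^\eps=0$, it reads
\[
\eps\,\partial_tu_i^\eps=v_i^\eps\sum_{j\ne i}K_{ij}u_j^\eps-u_i^\eps\sum_{j\ne i}K_{ij}v_j^\eps .
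\]
The right-hand side is locally Lipschitz. Explicit Euler steps of size at most $\eps/K^+$ preserve the closed set $L^\infty(\Omega;\bP)$. The solution therefore stays in this set and is global.

Multiplying the equation by $-\Delta v^\eps$ and using $u^\eps=v^\eps-\eps\Delta v^\eps$, we find
\[
\frac d{dt}\big(\|\nabla v^\eps\|^2+\eps\|\Delta v^\eps\|^2\big)+2(1-\alpha)\|\Delta v^\eps\|^2\le0 .
\]
At $t=0$ the differentiated quantity is at most $\|\nabla u^0\|^2$. Thus $\Delta v^\eps$, $\partial_tu^\eps$ and $\partial_tv^\eps$ are bounded in $L^2(0,T;L^2)$, and $u^\eps-v^\eps\to0$ in that space. Along a subsequence and for every $T$, the functions $v^\eps$ converge to some $u$ weakly in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and strongly in $L^2(0,T;L^2)$. The limit takes values in $\bP$, has datum $u^0$ and satisfies \eqref{eq:main}. It is thus a strong solution, and by Step~1 it is the only weak solution.
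\end{proof}

\section*{Appendix: Coefficients satisfying Assumption~\ref{A3}}

Each of the following families satisfies Assumption~\ref{A3}, and so lies in the open set $\cG$ whenever its entries are positive.

\medskip\noindent
\emph{Three species.} Subsets with two elements impose no condition. For $I=\{0,1,2\}$, suitable numbers $b_i$ exist exactly when
\[
K_{01}(a_0-a_1)+K_{12}(a_1-a_2)+K_{20}(a_2-a_0)=0 .
\]
The solutions $a$ form a space of dimension at least two, so one of them is nonconstant.

\medskip\noindent
\emph{Divided differences.} If the $K_{ij}$ are the slopes of the lines joining $n+1$ points $(a_i,b_i)$ with distinct abscissae, these points serve for every $I$.

\medskip\noindent
\emph{Sums and products.} For $K_{ij}=k_i+k_j$ take $(a_i,b_i)=(k_i,k_i^2)$. For $K_{ij}=k_ik_j$ take $(a_i,b_i)=(-1/k_i,k_i)$. If $k$ is constant on $I$, then so is $K_{ij}$, and any nonconstant $a$ can be used.

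\medskip\noindent
\emph{Hopping with a common exchange rate.} In the lattice model behind \eqref{eq:sys}, species $0$ represents the empty sites \cite{BBEP}. Let the hopping rates $K_{0i}$ be arbitrary, and let $K_{ij}=D$ for $i,j\ge1$. If some $i\in I$ has $K_{ij}=D$ for all other $j\in I$, let $a$ be the indicator of $\{i\}$ and let $b=Da$. Otherwise $0\in I$ and $K_{0i}\ne D$ for all $i\in I\setminus\{0\}$. In that case take $a_0=b_0=0$, $a_i=1/(K_{0i}-D)$ and $b_i=Da_i+1$.

\end{document}
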